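\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T_{\vec U}}
\newcommand{\DD}{\mathcal D}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\begin{document}
\title[Tree Prikry projections and closed sets of singulars]
{Projections of tree Prikry forcing and closed sets of singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benhamou, Gitik and Hayut characterized the distributive projections of size
$\kappa$ of tree Prikry forcing by the extendability of their dense open
filters to $\kappa$-complete ultrafilters. For the forcing which adds a club
of singular ordinals, they derived the lower bound $o(\kappa)>\kappa^+$ from
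such an extension. We give short proofs of both theorems.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we simplify the proofs of the two principal theorems of
Benhamou, Gitik and Hayut \cite{BGH}.

Prikry forcing with a normal measure has essentially no nontrivial subforcing
other than itself, by Gitik, Kanovei and Koepke \cite{GKK}. In contrast, Gitik
\cite{GitikCompact} obtained from a $\kappa$-compact cardinal $\kappa$ a
Prikry type forcing which absorbs all $\kappa$-distributive forcings of size
$\kappa$. This leads to the following question:
\begin{center}
\emph{When is a distributive forcing of size $\kappa$ a projection of a\\
tree Prikry forcing, and how large must $\kappa$ be for this to happen?}
\end{center}

The first theorem of \cite{BGH} says that there is such a projection exactly
when the dense open filter above each condition extends to a $\kappa$-complete
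ultrafilter. The proof there uses the strong Prikry lemma and a generic
sequence over an iterated ultrapower of length $\omega$. Benhamou, Thei and
Weltsch \cite{BTW} generalized the theorem to strongly compact Prikry forcing;
see also Benhamou and Goldberg \cite{BG}. We get the ultrafilter directly from
a function on stems, without the Prikry property and without ultrapowers.

The second, and much harder, theorem concerns the forcing $Q$ which adds a
club of singular ordinals to $\kappa$. If its dense open filter extends, then
$o(\kappa)>\kappa^+$ in the core model $\K$, or else some inner model has a
cardinal $\lambda$ with $o(\lambda)=\lambda^{++}$. The only earlier proof we
know is \cite[Section 6]{BGH}. It matches the indiscernibles of covering
models with the critical points of an iteration of $\K$, and shows that the
relevant critical points are definable in the ultrapower up to a bounded
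error. It then isolates them by an induction which treats countable and
uncountable cofinality separately, and ends with Fodor's lemma in a generic
extension.

We keep from \cite{BGH} the use of the iteration, and the idea of an induction
along a closed set of singulars whose witnesses are chosen inside a covering
model. Related uses of covering models appear in Gitik
\cite{GitikNS,GitikClub}. What we change is the statement proved by induction:
\emph{a closed set of singular strong limit cardinals avoids each measure zero
set of $\K$ on a club of $\K$} (see Lemma \ref{avoid} for the exact
hypotheses). This statement mentions no embedding, so indiscernibles never
have to be matched with critical points. Its proof is the same in all
cofinalities, and no generic extension is needed.

No result of \cite{BGH} is assumed. The core model theory we quote is stated
in Section \ref{core}, and consists of general tools which are also used in
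\cite{BGH}.

The paper is arranged in the following way:
\begin{itemize}
\item Section 2 fixes the notation.
\item Section 3 proves the characterization of projections, Theorem
\ref{equivalence}.
\item Section 4 proves the lower bound, Theorem \ref{lower}.
\item Section 5 records a question suggested by the proof.
\end{itemize}

\section{Preliminaries}

We write $p\leq q$ when $q$ is stronger than $p$. The forcing $\PP$ is
separative and has a weakest element. We regard it as a dense subset of
$B(\PP)$, its Boolean completion with zero removed. It is
\emph{$\sigma$-distributive} if countable intersections of dense open sets are
dense. The filter $\DD_p(\PP)$ is generated by the dense open sets together
with $\{q\mid q\geq p\}$. A \emph{projection} is an order preserving map $\pi$
with dense image such that whenever $q\geq\pi(r)$, some $r'\geq r$ has
$\pi(r')\geq q$.

We identify finite sets of ordinals with increasing sequences. Let
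$\vec U=\langle U_t\mid t\in[\kappa]^{<\omega}\rangle$ consist of nonprincipal
$\kappa$-complete ultrafilters on $\kappa$. A \emph{tree with stem $s$} is a
set $T$ of end-extensions of $s$ which contains $s$, is closed under initial
segments extending $s$, and satisfies
$\{\alpha\mid t^\frown\alpha\in T\}\in U_t$ for all $t\in T$. The tree Prikry
forcing $\TT$ consists of all trees, smaller trees being stronger. The
intersection of fewer than $\kappa$ trees with stem $s$ is a tree with stem
$s$.

Define $\kappa$-complete ultrafilters $U_s^n$ on $[\kappa]^{<\omega}$ by
\[
A\in U_s^0\iff s\in A,\qquad
A\in U_s^{n+1}\iff\{\alpha\mid A\in U^n_{s^\frown\alpha}\}\in U_s .
\]

\begin{lemma}[Folklore]\label{tree}
If $A\in U_s^n$ for all $n<\omega$, then $A$ contains a tree with stem $s$.
\end{lemma}
\begin{proof}
Call $t$ good if $A\in U_t^n$ for all $n$. Then $s$ is good, and good
sequences belong to $A$. If $t$ is good, then by countable completeness so is
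$t^\frown\alpha$ for $U_t$-almost all $\alpha$. Take the sequences reached
from $s$ through good sequences.
\end{proof}

\section{Distributive projections of the tree Prikry forcing}

\begin{theorem}[Benhamou--Gitik--Hayut]\label{equivalence}
Let $\kappa$ be measurable and let $\PP$ be a $\sigma$-distributive forcing of
size $\kappa$. Then (1) holds if and only if (2) does:
\begin{enumerate}
\item For some $\vec U$ there is a projection $\pi\colon\TT\to B(\PP)$.
\item Each $\DD_p(\PP)$ is contained in a $\kappa$-complete ultrafilter.
\end{enumerate}
Moreover, given (1), each ultrafilter in (2) can be taken Rudin--Keisler below
some $U_s^n$.
\end{theorem}
\begin{proof}
Assume (1), and enumerate $\PP$ as $\{x_\xi\mid\xi<\kappa\}$. As in
\cite{BGH}, consider the conditions which can be forced without lengthening a
given stem:
\[
F_t=\{\xi<\kappa\mid \pi(T)\geq x_\xi\text{ for some tree $T$ with stem }t\}.
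\]
For $\alpha<\kappa$, a single tree works for all $\xi\in F_t\cap\alpha$. So we
can choose $f\colon[\kappa]^{<\omega}\to\PP$ such that
\[
f(t^\frown\alpha)\geq x_\xi\quad\text{for all }\xi\in F_t\cap\alpha .
\]
Given $p$, fix $T_0$ with $\pi(T_0)\geq p$, and let $s$ be its stem. We claim
that one of the ultrafilters $f_*(U_s^n)$, $n\geq1$, contains $\DD_p(\PP)$.

Otherwise, by $\sigma$-distributivity, there is a single dense open $D$ such
that $E=\{q\in D\mid q\geq p\}$ belongs to none of them. Lemma \ref{tree}
gives a tree $T\subseteq T_0$ with stem $s$ such that $f(u)\notin E$ for all
$u\in T\setminus\{s\}$. Pick $x_\xi\in E$ above $\pi(T)$, and then
$T'\subseteq T$ with $\pi(T')\geq x_\xi$. Let $t$ be the stem of $T'$, and
take $\alpha>\xi$ with $t^\frown\alpha\in T'$. Then $\xi\in F_t\cap\alpha$, so
$f(t^\frown\alpha)\geq x_\xi$. Hence $f(t^\frown\alpha)\in E$, a
contradiction.

For the converse we repeat the construction of \cite{BGH}, which goes back to
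\cite{GitikCompact}. Let $W_p\supseteq\DD_p(\PP)$ be as in (2), and let $\mu$
be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Let $p_\emptyset$
be the weakest condition. Given $p_t$, fix a bijection between
$\{q\mid q\geq p_t\}\times\kappa$ and the ordinals of $\kappa$ above $t$. Let
$U_t$ be the image of $W_{p_t}\times\mu$, and let $p_{t^\frown\alpha}$ be the
first coordinate of the pair corresponding to $\alpha$.

The conditions $p_t$ increase along the generic branch. If $D$ is dense open,
then $p_{t^\frown\alpha}\in D$ for $U_t$-almost all $\alpha$. So, by density,
they generate a generic filter $\dot H$ on $B(\PP)$. Let $\pi(T)$ be the
Boolean meet of $\{b\mid T\Vdash b\in\dot H\}$. By genericity
$T\Vdash\pi(T)\in\dot H$, so $\pi(T)$ is nonzero. The map $\pi$ preserves
order, and its image is dense because each $q\in\PP$ is some
$p_{\langle\alpha\rangle}$. Finally, if $b\geq\pi(T)$, then $T$ does not force
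the complement of $b$ into $\dot H$. Hence some $T'\subseteq T$ forces
$b\in\dot H$, that is, $\pi(T')\geq b$.
\end{proof}

\begin{remark}
If principal $U_t$ are allowed, the theorem holds without assuming $\kappa$
measurable. For (2)$\Rightarrow$(1), take $\mu$ principal. For
(1)$\Rightarrow$(2), an atom above $p$ gives a principal ultrafilter as
required. If there is no such atom, then $U_t$ is nonprincipal for some
$t\in T'$, since otherwise a single branch of $T'$ would be a condition and
$\pi$ would send it to an atom. Move the stem of $T'$ up to this $t$ before
choosing $\alpha$.
\end{remark}

\section{The lower bound}

Let $\kappa$ be inaccessible. The forcing $Q$ consists of the closed bounded
subsets of $\kappa$ all of whose members are singular ordinals, and is ordered
by end-extension.

\begin{theorem}[Benhamou--Gitik--Hayut]\label{lower}
Suppose that some $\kappa$-complete ultrafilter on $Q$ contains all dense open
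sets, and that no inner model satisfies
$\exists\lambda\ o(\lambda)=\lambda^{++}$. Then $o^{\K}(\kappa)>\kappa^+$.
\end{theorem}

Both hypotheses are in force throughout this section. Let $j\colon V\to M$ be
the ultrapower by the given ultrafilter, and let $a=[\mathrm{id}]$. Since $Q$
is atomless and has size $\kappa$, the critical point of $j$ is $\kappa$. The
set $a$ is a nonempty closed bounded subset of $j(\kappa)$, its members are
singular in $M$, and $a\in j(D)$ for every dense open $D\subseteq Q$.

The proof consists of three lemmas. The first two produce a measure all of
whose members meet $a$. The third shows that this is impossible if
$o^{\K}(\kappa)\leq\kappa^+$.

\subsection{A combinatorial consequence}

\begin{lemma}\label{density}
There is $\delta\in a$ with the following property. Let
$F\colon[\kappa]^{<\omega}\to\mathcal P(\kappa)$ and
$s\in[\delta]^{<\omega}$. If $j(F)(s)$ has an element $\geq\delta$ which is
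singular in $M$, then $j(F)(s)$ meets $a\cap\delta$.
\end{lemma}
\begin{proof}
For dense open $D\subseteq Q$, let $\delta_D$ be the least $\xi\in a$ with
$a\cap(\xi+1)\in j(D)$. Put $\delta=\sup_D\delta_D$. As $a$ is closed,
$\delta\in a$.

Given $F$ and $s$, choose $D$ with $s\subseteq\delta_D$. Let $D'$ consist of
the $q\in Q$ for which there is $\xi\in q$ such that $q\cap(\xi+1)\in D$ and,
for every $t\in[\xi]^{<\omega}$,
\begin{equation}\label{alt}
F(t)\text{ meets }q\cap\max q,\quad\text{or}\quad
F(t)\text{ has no singular element}\geq\max q .
\end{equation}
The set $D'$ is open. To see that it is dense, start with a nonempty condition
in $D$, let $\xi$ be its maximum, and list $[\xi]^{<\omega}$ in order type
$|\xi|$. For each $t$ in turn, add a singular element of $F(t)$ above the
current maximum, if there is one. At limit stages, including stage $|\xi|$,
take the closure. A new limit point lies above $\xi$ and has cofinality at
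most $|\xi|$, so it is singular. Adding one more singular ordinal on top gives
a member of $D'$.

Now $q=a\cap(\delta_{D'}+1)$ belongs to $j(D')$. Any witness $\xi$ is at least
$\delta_D$, so $s\subseteq\xi$. Since $\max q\leq\delta$, the second
alternative of \eqref{alt} fails for $j(F)(s)$. So the first one holds.
\end{proof}

Fix this $\delta$. Taking $F(t)=\kappa\setminus f(t)$, we obtain
\begin{equation}\label{closed}
j(f)(s)<\delta\quad\text{for all }f\colon[\kappa]^{<\omega}\to\kappa
\text{ and }s\in[\delta]^{<\omega}.
\end{equation}
In particular, using $f(\{\gamma\})=2^{|\gamma|}$, we see that $\delta$
belongs to the closed set
\[
a'=\{\xi\in a\mid \xi\text{ is a strong limit cardinal in }M\}.
\]

\subsection{The core model and its indiscernibles}\label{core}

Mitchell's core model $\K$ satisfies GCH. Its normal measures on $\lambda$ are
listed as $U(\lambda,\beta)$, $\beta<o(\lambda)$. The list is coherent: the
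measures on $\lambda$ in $\Ult(\K,U(\lambda,\beta))$ are exactly the
$U(\lambda,\beta')$ with $\beta'<\beta$. We quote two theorems. For the first,
see \cite{MitchellHB} or \cite[Theorem 1.1 and Section 1.2]{GM}.

\begin{theorem}[Mitchell]\label{iteration}
\leavevmode
\begin{enumerate}
\item The map $j\restriction\K\colon\K\to\K^M$ is the map $j_{0,\theta}$ of an
iterated ultrapower $\langle\K_i,j_{i,i'}\mid i\leq i'\leq\theta\rangle$ of
$\K$ by normal measures, with strictly increasing critical points
$\langle\kappa_i\mid i<\theta\rangle$.
\item If $\tau>\omega_2$ is a successor cardinal of $\K$, then
$\cf(\tau)^\omega\geq|\tau|$.
\end{enumerate}
\end{theorem}

The second is the covering lemma. For a partial function $h$ on finite sets of
ordinals, write $h[A]=\{h(u)\mid u\in[A]^{<\omega}\}$.

\begin{theorem}[Mitchell]\label{covering}
Let $\lambda$ be a singular strong limit cardinal with
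$o(\lambda)<(\lambda^+)^{\K}$. Suppose that $Y\prec H(\lambda^{++})$,
${}^\omega Y\subseteq Y$, $|Y|<\lambda$ and $\sup(Y\cap\lambda)=\lambda$. Then
there are a function $h\in\K$, an ordinal $\rho<\lambda$, a set
$I\subseteq Y\cap\lambda$ of infinite $\K$-cardinals, and measures
$U(\alpha_\nu,\beta_\nu)$ with $\nu<\alpha_\nu\leq\lambda$ for $\nu\in I$,
such that:
\begin{enumerate}
\item[(a)] $\eta\in h[\rho\cup(I\cap(\eta+1))]$ for every
$\eta\in Y\cap\lambda$.
\item[(b)] $\alpha_\nu,\beta_\nu\in h[\rho\cup(I\cap\nu)]$ for every
$\nu\in I$.
\item[(c)] For every function $g\in\K$ there is $\rho'<\lambda$ such that, if
$\nu\in I\setminus\rho'$, $\alpha_\nu=\lambda$, $\zeta<\nu$ and
$g(\zeta)\in U(\lambda,\beta_\nu)$, then $\nu\in g(\zeta)$.
\end{enumerate}
\end{theorem}

This is taken from \cite[Section 2]{MitchellSCH} and
\cite[Theorem 4.19]{MitchellHB}. Here $h$ is the Skolem function of the mouse
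attached to $Y$, and $I$ is the set of its indiscernibles, with an initial
segment absorbed into $\rho$. Clauses (a) and (b) are the existence of weak
supports, \cite[Lemma 2.2]{MitchellSCH}, whose proof places the support of
$\eta$ inside $\eta+1$. Clause (c) is part of being a system of indiscernibles
for $\K$ in the sense of \cite{MitchellHB}; compare
\cite[Lemma 2.6]{MitchellSCH}. We will not need accumulation points, or the
uniqueness and maximality of the indiscernibles.

First we locate $\delta$ in the iteration.

\begin{lemma}\label{measure}
There is $i<\theta$ with $\kappa_i=\delta=j_{0,i}(\kappa)$. Every set in the
measure $W$ used at stage $i$ meets $a'$.
\end{lemma}
\begin{proof}
Let $i$ be least such that $i=\theta$ or $\kappa_i\geq\delta$. Then
$j_{i,\theta}$ is the identity on $\delta$, and so $j(\kappa)>\delta$ implies
$j_{0,i}(\kappa)\geq\delta$. The earlier critical points are below $\delta$.
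Hence every $x\in\K_i$ has the form $j_{0,i}(f)(s)$, where
$s\in[\delta]^{<\omega}$ and $f\in\K$ has domain $[\kappa]^{<\omega}$, and
then $j_{i,\theta}(x)=j(f)(s)$.

If $\delta<j_{0,i}(\kappa)$, we can represent $x=\delta$ by a function into
$\kappa$. Then $j(f)(s)=j_{i,\theta}(\delta)\geq\delta$, contrary to
\eqref{closed}. Thus $\delta=j_{0,i}(\kappa)$. Since $j_{i,\theta}$ moves
$\delta$ to $j(\kappa)$, we have $i<\theta$ and $\kappa_i=\delta$.

Let $A\in W$, and write $A=j_{0,i}(f)(s)$ with $f$ taking values in
$\mathcal P(\kappa)$. The set $j(f)(s)=j_{i,\theta}(A)$ has $\delta$ as an
element, and its intersection with $\delta$ is $A$. Let $F(t)$ be the set of
strong limit cardinals in $f(t)$. Then $\delta\in j(F)(s)$, and $\delta$ is
singular in $M$. By Lemma \ref{density}, the set
$j(F)(s)\cap a\cap\delta=A\cap a'$ is nonempty.
\end{proof}

\subsection{Avoiding a null set}

Call $X\in\mathcal P(\lambda)\cap\K$ \emph{null in $\lambda$} if it belongs to
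no $U(\lambda,\beta)$. The next lemma uses only the assumption that there is
no inner model of $\exists\lambda\ o(\lambda)=\lambda^{++}$, so it holds in
$M$ as well.

\begin{lemma}\label{avoid}
Let $b$ be a closed set of singular strong limit cardinals. Suppose that
$\lambda\in b$ is regular in $\K$, that $o(\lambda)<(\lambda^+)^{\K}$, and
that $X$ is null in $\lambda$. Then some club $C\subseteq\lambda$ in $\K$ is
disjoint from $X\cap b$.
\end{lemma}
\begin{proof}
We argue by induction on $\lambda$. By GCH in $\K$, there is
$\vec E=\langle E_\eta\mid\eta<\lambda\rangle\in\K$ such that
\[
\mathcal P(\nu)\cap\K=\{E_\eta\mid\nu\leq\eta<(\nu^+)^{\K}\}
\]
for every infinite $\K$-cardinal $\nu<\lambda$. Since $\lambda$ is a singular
strong limit, there is $Y$ as in Theorem \ref{covering} with
$b\cap\lambda,X,\vec E\in Y$. Fix $h,\rho,I,\alpha_\nu,\beta_\nu$ as given
there.

\medskip\noindent\emph{Definition of $C$.}
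Work in $\K$. For $s\in[\lambda]^{<\omega}$ and $\nu<\lambda$, let
\[
c_s(\nu)=
\begin{cases}
E_{h(s\cup\{\nu\})}&\text{if this is defined and is a club in }\nu,\\
\nu&\text{otherwise.}
\end{cases}
\]
For $\beta<o(\lambda)$, the function $c_s$ represents a club
$c_{s,\beta}\subseteq\lambda$ in the ultrapower by $U(\lambda,\beta)$. Let
$A_{s,\beta}$ be the set of regular $\nu<\lambda$ such that
\[
\nu\notin X,\qquad X\cap\nu\text{ is null in }\nu,\qquad o(\nu)<\nu^+,\qquad
c_s(\nu)=c_{s,\beta}\cap\nu .
\]
By {\L}o\'s's theorem, normality and coherence,
$A_{s,\beta}\in U(\lambda,\beta)$.

Back in $V$, apply (c) to the function which sends the G\"odel code of a pair
$(s,t)$ of finite sets to $A_{s,h(t)}$, whenever $h(t)<o(\lambda)$. In view of
(b), we get $\rho'\in[\rho,\lambda)$ such that
\begin{equation}\label{ind}
\nu\in A_{s,\beta_\nu}\quad\text{whenever }\nu\in I\setminus\rho',\
\alpha_\nu=\lambda\text{ and }s\in[\nu]^{<\omega}.
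\end{equation}
Let $C$ be the set of $\xi\in(\rho',\lambda)$ such that
\begin{enumerate}
\item[(i)] $h[\xi]\cap\lambda\subseteq\xi$, and
\item[(ii)] $\xi\in c_{s,\beta}$ for all $s\in[\xi]^{<\omega}$ and
$\beta\in h[\xi]\cap o(\lambda)$.
\end{enumerate}
Then $C\in\K$. It is a club, since $\lambda$ is regular in $\K$ and (ii)
defines a diagonal intersection of clubs.

\medskip\noindent\emph{$C$ is disjoint from $X\cap b$.}
Suppose that $\xi\in C\cap X\cap b$, and let
\[
\nu=\min\bigl(Y\cap[\xi,\lambda)\bigr).
\]
Thus $\rho\cup(I\cap\nu)\subseteq\xi$. By (i), $\nu\notin h[\xi]$, so (a)
implies $\nu\in I$. By (b), $\alpha_\nu,\beta_\nu\in h[\xi]$. As
$\alpha_\nu>\xi$, clause (i) gives $\alpha_\nu=\lambda$. So \eqref{ind}
applies to $\nu$.

In particular $\nu\notin X$, and hence $\xi<\nu$. Now $\sup(b\cap\nu)$ belongs
to $Y\cap[\xi,\nu]$, so it equals $\nu$. Since $b$ is closed, $\nu\in b$. By
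\eqref{ind}, the remaining hypotheses of the lemma hold for $\nu$ and
$X\cap\nu$. By induction, there is a least $\eta\in[\nu,(\nu^+)^{\K})$ such
that $E_\eta$ is a club in $\nu$ disjoint from $X\cap b$. By elementarity,
$\eta\in Y$.

There are no $\K$-cardinals in $(\nu,\eta]$, so (a) gives
$\eta\in h[\xi\cup\{\nu\}]$. On the other hand, $\eta\notin h[\xi]$ by (i).
Thus $\eta=h(s\cup\{\nu\})$ for some $s\in[\xi]^{<\omega}$, and by
\eqref{ind},
\[
E_\eta=c_s(\nu)=c_{s,\beta_\nu}\cap\nu .
\]
By (ii), $\xi$ belongs to this set. But $\xi\in X\cap b$, which contradicts
the choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We first recall why $\tau=(\kappa^+)^{\K}$ equals $\kappa^+$. Otherwise
$\cf(\tau)=\kappa$ by Theorem \ref{iteration}(2), so $j$ is discontinuous at
$\tau$. But an iterated ultrapower of $\K$ by measures is continuous at every
successor cardinal of $\K$.

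Suppose now that $o^{\K}(\kappa)\leq\kappa^+$, and take $i$ and $W$ from Lemma
\ref{measure}. In $\K_i$ we have $o(\delta)\leq\delta^+$, so
$W=U(\delta,\beta)$ for some $\beta<\delta^+$. The models $\K_i$ and $\K^M$
have the same subsets of $\delta$, and hence the same $\delta^+$. By
coherence, and since the later critical points exceed $\delta$, the measures
on $\delta$ in $\K^M$ are the $U(\delta,\beta')$ of $\K_i$ with
$\beta'<\beta$.

In $\K_i$ there are at most $\delta$ of these measures. For each of them
choose a set in $W$ which does not belong to it, and let $X\in W$ be the
diagonal intersection of the chosen sets. Then $X$ is null in $\delta$ in the
sense of $\K^M$. Apply Lemma \ref{avoid} in $M$, with $b=a'$ and
$\lambda=\delta$. It gives a club $C\subseteq\delta$ in $\K^M$ with
$C\cap X\cap a'=\emptyset$. But $C\in\K_i$ and $W$ is normal, so
$C\cap X\in W$. This contradicts Lemma \ref{measure}.
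\end{proof}

\section{An open problem}

Benhamou, Gitik and Hayut conjecture that their lower bound can be improved.
Recall that $U(\kappa,\beta)$ is a \emph{weak repeat point} if each of its
members belongs to some $U(\kappa,\beta')$ with $\beta'<\beta$.

\begin{question}
Under the hypotheses of Theorem \ref{lower}, must $\K$ have a weak repeat
point on $\kappa$?
\end{question}

Lemmas \ref{density} and \ref{measure} assume nothing about $o(\kappa)$, so
the answer is positive if Lemma \ref{avoid} holds without the bound on
$o(\lambda)$. That bound is needed only to apply Theorem \ref{covering}, where
it ensures that the measures of the covering mouse on $\lambda$ agree with
those of $\K$. We do not claim the unrestricted version here.

\end{document}
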